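\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\eh}{eh}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\al}{al}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fU}{\mathfrak{U}}
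\newcommand{\fV}{\mathfrak{V}}
\newcommand{\Ranexp}{\RR_{\mathrm{an},\exp}}
\newcommand{\into}{\longrightarrow}

\numberwithin{equation}{section}

\title[The continuation theorem for $\log$-$\exp$-analytic germs]
{A short proof of the continuation theorem for $\log$-$\exp$-analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the full Continuation Theorem of Kaiser and
Speissegger, which continues each infinitely increasing germ definable in
$\Ranexp$ biholomorphically to a domain in the Riemann surface of the
logarithm. After conjugation by $\exp\circ\exp$, the domains involved become
thin cusps around the real axis. One induction shows that the derivative of the
conjugated germ is asymptotically constant along the vertical segments of such
a cusp, and the theorem follows by integration.
\end{abstract}

\maketitle

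\section*{Introduction}

The expansion $\Ranexp$ of the real field by the restricted analytic functions
and the exponential is o-minimal, see van den Dries and Miller \cite{DM} and van
den Dries, Macintyre and Marker \cite{DMM94}. The germs at $+\infty$ of its
definable unary functions, the \textbf{$\log$-$\exp$-analytic germs}, are real
analytic, and one may ask how far they can be continued off the real axis.
Definable complex continuations were obtained by Kaiser \cite{Ka} and by Wilkie
\cite{Wi}.

Kaiser and Speissegger \cite{KS} answer this question on the Riemann surface
$\LL$ of the logarithm. Their Continuation Theorem says that a germ $f$ tending
to $+\infty$ has a biholomorphic continuation whose domain has a size prescribed
by the \textit{exponential height} of $f$, and which changes the size of
subdomains by the \textit{level} of $f$. The other results of \cite{KS} are
derived from this theorem, and these in turn enter the construction of
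Ilyashenko algebras by Galal, Kaiser and Speissegger \cite{GKS}. Speissegger's
lecture notes \cite[Sections 5--7]{Sp} are a guide to \cite{KS}; we know of no
other proof of the theorem.

The proof in \cite[Sections 3--7]{KS} carries all the geometric conclusions of
the theorem, together with an expansiveness property, through an induction on
height and level. Each of them must be shown to survive composition and
multiplication by a unit, and this requires Lipschitz bounds for units, which
come from Cauchy estimates.

Our purpose is to take the geometry out of the induction. For a suitable
conjugate $F$ of $f$, we prove by induction only that
\[
F'(x+iy)/F'(x)\to 1\qquad\text{as } x\to+\infty
\]
in a thin cusp around the real axis (Proposition \ref{steady_prop}). This
property is multiplicative, so units cause no difficulty. All the geometry is
then read off from it in one step (Proposition \ref{conformal_prop}). No result
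of \cite{KS} is used. Besides o-minimality and elementary analysis, we need
only the existence of levels \cite{MM} and, to know that exponential height is
defined for every germ, the description of definable functions by terms
\cite{DMM94}.

\begin{rmk}
The theorem and the notions in its statement are due to Kaiser and Speissegger,
as is the plan of factoring a germ into a monomial and a unit and inducting on
height. Section \ref{series_section} condenses the part we need of
\cite[Section 2]{KS}, which follows \cite{DMM01}. The rule that
$g(x+\delta)\sim g(x)$ when $\delta g'/g$ is small is classical in real
asymptotics, see Hardy \cite{Ha}. Versions for formal transseries, with
increments in an ordered field, are in \cite[Section 6]{DMM01}, Bagayoko and
Mantova \cite{BM} and Mantova \cite{Ma}; our inductive step from $L$ to $e^L$ is
a complex counterpart of the one in \cite{Ma}. Our injectivity argument is a
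variant of the Noshiro--Warschawski criterion \cite[Chapter 2]{Du}.
\end{rmk}

Section \ref{statement_section} states the theorem, and Section
\ref{series_section} defines exponential height. In Section \ref{cusp_section}
we translate the domains of the theorem into cusps. The induction is carried out
in Section \ref{steady_section}, and the proof is completed in Section
\ref{conformal_section}.

\section{Statement of the theorem and the main ideas}
\label{statement_section}

Let $\cH$ be the Hardy field of all $\log$-$\exp$-analytic germs, ordered by
eventual inequality. A germ $g$ is \textbf{small} if it tends to $0$ and
\textbf{large} if $|g|$ tends to $\infty$. We write $g\prec h$ if $g/h\to0$ and
$g\sim h$ if $g/h\to1$. The positive large germs are called \textbf{infinitely
increasing}; they form a group $\cI$ under composition. We denote the identity
germ by $x$ and the $k$-th iterates of $\exp$ and $\log$ by $\exp_k$ and
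$\log_k$, for $k\in\NN=\{0,1,\dots\}$.

\begin{facts}[Marker and Miller \cite{MM}]
\label{level_facts}
For each $f\in\cI$ there is a unique integer $\lambda=\level(f)$ such that
$\log_k\circ f\sim\log_{k-\lambda}$ for all large $k$. For $f,g\in\cI$:
\begin{enumerate}
\item $\level(f\circ g)=\level(f)+\level(g)$;
\item $f\le g$ implies $\level(f)\le\level(g)$;
\item $\exp$ has level $1$, while $rx$, $x^r$ and $x+c$ have level $0$, for real
$r>0$ and $c$.
\end{enumerate}
\end{facts}

In particular, $f\sim g$ implies $\level(f)=\level(g)$. For positive $h\in\cH$,
one sets $\level(h):=\level(1/h)$ if $h$ is small, and $\level(h):=-\infty$ if
$h$ is neither small nor large. The \textbf{exponential height} $\eh(f)$ counts,
roughly, the nested exponentials needed to write $f$, including those in small
terms; it is defined in Section \ref{series_section}.

A point $\zeta\in\LL$ is a pair $(|\zeta|,\arg\zeta)\in(0,\infty)\times\RR$. The
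complex structure comes from the chart $\Log\zeta:=\log|\zeta|+i\arg\zeta$, and
$(0,\infty)$ is identified with $\{\arg\zeta=0\}$. A positive $h\in\cH$
determines the germ at $\infty$ of a subset of $\LL$,
\[
\fU_h:=\{\zeta\in\LL:\ |\arg\zeta|<h(|\zeta|)\};
\]
inclusions involving $\fU_h$ refer to points of sufficiently large modulus. As
in \cite[Section 4]{KS}, the \textbf{angular level} of $h$ is
\[
\al(h):=\max\{-1,\level(\nu(h))\},\qquad
\nu(h):=\arctan\Bigl(\frac h{\log}\Bigr)\circ
\Bigl(\sqrt{\log^2+h^2}\Bigr)^{-1},
\]
where the inverse is compositional. For $k\ge-1$, a domain $\fU\subseteq\LL$ is
a \textbf{$k$-domain} if $\fU_g\subseteq\fU\subseteq\fU_h$ for some $g,h$ of
angular level $k$.

\begin{thm}[Continuation]
\label{main}
Let $f\in\cI$, and put $\eta:=\max\{0,\eh(f)\}$ and $\lambda:=\level(f)$. Then
$\lambda\le\eta$, and $f$ has a biholomorphic continuation $\ff:\fU\into\fV$
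from an $(\eta-1)$-domain onto an $(\eta-\lambda-1)$-domain such that:
\begin{enumerate}
\item $\sgn(\arg\ff(\zeta))=\sgn(\arg\zeta)$ for all $\zeta\in\fU$;
\item $\fU$ contains no $k$-domain with $k<\eta-1$ and, for $k\ge\eta-1$, a
domain $\fU'\subseteq\fU$ is a $k$-domain if and only if $\ff(\fU')$ is a
$(k-\lambda)$-domain;
\item there are $h_1,h_2\in\cI$ of level $\lambda$ with
$h_1(|\zeta|)\le|\ff(\zeta)|\le h_2(|\zeta|)$ for all $\zeta\in\fU$ of
sufficiently large modulus.
\end{enumerate}
\end{thm}

In the language of \cite{KS}, the map $\ff$ is thus an angle-positive
$(\eta,\lambda)$-extension of $f$. Indeed, (2) shows that $\ff$ has angular
level $\lambda$, and that every $(k-\lambda)$-domain in $\fV$ contains (in fact,
equals) the image of a $k$-domain.

There are two ideas in the proof. The first is to work in the chart
$\log\circ\Log$. There, for every $n\ge0$, the $(n-1)$-domains we need look like
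cusps $|y|<1/p(x)$ with $p$ of level $n$, and $f$ becomes
$F=\log_2\circ f\circ\exp_2$, of height at most $\eta+2$. The second is that
cusps of level $n$ accommodate germs of height $n+2$, for the following reason.

\begin{expl}
On the cusp $|y|<e^{-2x}$, of level $1$, we have $\exp_2(x+iy)\sim\exp_2(x)$.
The same is false for $\exp_3$, whose argument is unbounded there. However,
$|\exp_3(x+iy)|$ still tends to $\infty$, and this is all that is needed to
substitute $1/\exp_3$ into a convergent power series.
\end{expl}

\section{Growth and exponential height}
\label{series_section}

For $n\in\ZZ$, let $\cI_n$ be the set of germs in $\cI$ of level $n$, and put
\[
\cB_n:=\{g\in\cH:\ |g|\le p\text{ for some }p\in\cI_n\}.
\]
By Facts \ref{level_facts}, the $\cB_n$ form an increasing chain of rings, and a
germ in $\cI$ lies in $\cB_n$ exactly when its level is at most $n$.

\begin{lemma}
\label{derivative_lemma}
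If $n\in\NN$ and $g\in\cI\cap\cB_n$, then $g'$ and $1/g'$ belong to $\cB_n$.
\end{lemma}

\begin{proof}
We have $x^{-2}\le g'\le g^2$. Otherwise, as $\cH$ is ordered, either
$g'<x^{-2}$ and $g$ is bounded above, or $(1/g)'<-1$ and $g$ is eventually
negative.
\end{proof}

A \textbf{monomial group} is a multiplicative group $M$ of positive germs in
$\cH$ in which every element other than $1$ is small or large. A
\textbf{presentation} over $M$ is an expression $m_0P(m)$, where $m_0\in M$,
$m=(m_1,\dots,m_r)$ is a tuple of small elements of $M$, and
$P=\sum a_\alpha X^\alpha$ is a convergent real power series. Its
\textbf{monomials} are the $m_0m^\alpha$ with $a_\alpha\ne0$. Let $\RR\{M\}$ be
the set of germs that have a presentation. Such a germ is \textbf{purely
infinite} if it has a presentation all of whose monomials are large. For
$n_0\le m_0$, the identity
\[
m_0P(m)+n_0Q(n)=m_0\bigl(P(m)+(n_0/m_0)\,Q(n)\bigr)
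\]
presents a sum without introducing new monomials. So $\RR\{M\}$ is a ring, and
the purely infinite germs form an additive subgroup.

\begin{lemma}
\label{normal_form}
A nonzero germ $g=m_0P(m)$ has a presentation $n_0Q(n)$ in which $Q(0)\ne0$ and
$n_0$ is one of the monomials of $m_0P(m)$.
\end{lemma}

\begin{proof}
Since the $m_i$ are small, each fibre of $\alpha\mapsto m^\alpha$ is an
antichain in $\NN^r$, hence finite by Dickson's lemma. By absolute convergence,
we may delete from $P$ every fibre over which the $a_\alpha$ sum to zero. The
remaining support is nonempty and, again by Dickson's lemma, has finitely many
minimal elements $\alpha_1,\dots,\alpha_s$. Write $P=\sum_iX^{\alpha_i}P_i$ with
$P_i$ convergent and $P_i(0)=a_{\alpha_i}$, and let $\mu$ be the largest of the
$m^{\alpha_i}$. Then
\[
g=m_0\mu\sum_i\frac{m^{\alpha_i}}{\mu}\,P_i(m).
\]
Each $m^{\alpha_i}/\mu$ is $1$ or small, so the sum is a convergent series $Q$
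in small elements of $M$. Every $\alpha$ in the support with $m^\alpha=\mu$ is
minimal. Hence $Q(0)$ is the sum of the $a_\alpha$ over the fibre of $\mu$,
which is not zero.
\end{proof}

In this situation $g\sim Q(0)n_0$. We now define $\cE_j:=\RR\{\cM_j\}$ for
$j\in\NN$, where
\[
\cM_0:=x^{\ZZ},\qquad
\cM_{j+1}:=\{x^ae^L:\ a\in\ZZ,\ L\in\cE_j\text{ purely infinite}\}.
\]
Inductively, $\cM_j$ is a monomial group whose large elements are at least $x$:
by Lemma \ref{normal_form}, a nonzero purely infinite $L\in\cE_j$ satisfies
$|L|\ge cx$ for some $c>0$, so $x^ae^L$ or its reciprocal exceeds $x$. Also
$\cM_j\subseteq\cM_{j+1}$, by induction. These are the groups and rings of
\cite[Section 2]{KS}, and the exponential height of $f\in\cH$ is
\[
\eh(f):=\inf\{j-k:\ j,k\in\NN,\ f\in\cE_j\circ\log_k\}.
\]

\begin{lemma}
\label{E_lemma}
Let $j\in\NN$.
\begin{enumerate}
\item $\cE_j\subseteq\cB_j$.
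\item $\cE_j$ is closed under differentiation, and $m'/m\in\cE_j$ for
$m\in\cM_{j+1}$.
\item $\cE_j\subseteq\cE_{j+1}\circ\log$.
\item If $g\in\cE_j$ is positive, then $\log\circ g\in\cE_{j+1}\circ\log$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\cM_0\subseteq\cB_0$. If $\cM_j\subseteq\cB_j$, then
$\cE_j\subseteq\cB_j$, and so $\cM_{j+1}\subseteq\exp(\cB_j)\subseteq\cB_{j+1}$.

(2) Suppose that $m'/m\in\cE_j$ for all $m\in\cM_j$, as is true for $j=0$. The
chain rule then shows that $\cE_j$ is closed under differentiation. Hence
$m'/m=a/x+L'\in\cE_j$ for $m=x^ae^L\in\cM_{j+1}$.

(3) Suppose that $\cM_j\circ\exp\subseteq\cM_{j+1}$, as is true for $j=0$. Then
$g\mapsto g\circ\exp$ maps $\cE_j$ into $\cE_{j+1}$ and preserves being purely
infinite. Hence $(x^ae^L)\circ\exp=e^{ax+L\circ\exp}\in\cM_{j+2}$ for
$x^ae^L\in\cM_{j+1}$.

(4) By Lemma \ref{normal_form}, $g=x^ae^LQ(n)$ with $L\in\cE_j$ and $Q(0)>0$.
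Thus $\log\circ g=a\log+L+(\log Q)(n)\in\ZZ\log+\cE_j$, and (3) applies.
\end{proof}

\begin{nrmk}
Every $f\in\cH$ lies in some $\cE_j\circ\log_k$, so that $\eh(f)<\infty$. To see
this, note that the union $K$ of these rings is directed, by (3). It is a field
by Lemma \ref{normal_form}, and it is closed under $\log$ by (4). By Lemma
\ref{normal_form}, the bounded germs of $\cE_j$ have the form $Q(n)$, so $K$ is
closed under restricted analytic functions. Separating the large monomials of a
presentation from the others, we can write any $g\in\cE_j$ as $L+Q(n)$ with $L$
purely infinite. Then $e^g=e^L\cdot(e^Q)(n)\in\cE_{j+1}$, so $K$ is closed under
$\exp$. Finally, every definable function is piecewise given by terms in these
operations \cite[Corollary 4.7]{DMM94}, whence $K=\cH$.
\end{nrmk}

\section{Cusps and angular level}
\label{cusp_section}

From now on we write $z=x+iy$, and we let $T:=\{z\in\CC:\ |y|<1\}$. For
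$p\in\cI$, put
\[
C_p(a):=\{z\in\CC:\ x>a,\ |y|<1/p(x)\},
\]
where $a$ is always so large that $p$ is continuous, increasing and at least $1$
on $[a,\infty)$. This is a simply connected subdomain of $T$. When we omit $a$,
inclusions refer to points of sufficiently large real part. Thus
$C_q\subseteq C_p$ if and only if $q\ge p$.

\begin{df}
Let $n\in\NN$. A \textbf{basic $n$-cusp} is a set $C_p(a)$ with $p\in\cI_n$. An
\textbf{$n$-cusp} is a domain $D\subseteq T$ such that
$C_q\subseteq D\subseteq C_r$ for some $q,r\in\cI_n$.
\end{df}

As level is monotone, an $n$-cusp contains no $j$-cusp with $j<n$.

Define $\Phi:T\into\LL$ by $\Log\Phi(z)=e^z$. It continues $\exp_2$ and maps $T$
biholomorphically onto $\{|\arg\zeta|<\tan(1)\log|\zeta|\}$. For
$\zeta=\Phi(z)$, we have $\log|\zeta|=e^x\cos y$ and $\arg\zeta=e^x\sin y$.
Since $\cos1>1/e$ and $\tan1<2$, this gives
\begin{equation}
\label{chart}
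\begin{gathered}
\sgn(\arg\zeta)=\sgn y,\qquad x-1\le\log_2|\zeta|\le x,\\
|y|\le\frac{|\arg\zeta|}{\log|\zeta|}\le2|y|.
\end{gathered}
\end{equation}

\begin{lemma}
\label{chart_lemma}
Let $j,n\in\NN$, and let $D$ be a subdomain of an $n$-cusp. Then $D$ is a
$j$-cusp if and only if $\Phi(D)$ is a $(j-1)$-domain.
\end{lemma}

\begin{proof}
For $p\in\cI$, put $h_p:=\log/(p\circ\log_2)$. By \eqref{chart},
\[
\Phi(C_{2p})\subseteq\fU_{h_p}\subseteq\Phi(C_{p\circ(x-1)}).
\]
The maps $p\mapsto2p$ and $p\mapsto p\circ(x-1)$ permute $\cI_j$. So $D$ is a
$j$-cusp if and only if
\begin{equation}
\label{sandwich}
\fU_{h_q}\subseteq\Phi(D)\subseteq\fU_{h_r}\quad\text{for some }q,r\in\cI_j.
\end{equation}

We now compute angular levels. The $h_p$ are exactly the positive germs
$h\prec\log$. For any other positive $h$, the germ $\nu(h)$ has a positive
limit, so $\al(h)=-1$. On the other hand,
$1/\nu(h_p)\sim p\circ\log_2\circ\rho^{-1}$, where
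$\rho:=\sqrt{\log^2+h_p^2}\sim\log$ has level $-1$. Hence
\[
\al(h_p)=\max\{-1,\level(p)-1\}.
\]
For $j\ge1$, the germs of angular level $j-1$ are therefore the $h_p$ with
$p\in\cI_j$, and \eqref{sandwich} says that $\Phi(D)$ is a $(j-1)$-domain.

For $j=0$, the germs of angular level $-1$ are the $h_p$ with $p\in\cI_0$,
together with other germs $h$ that exceed all of these. Since $D$ lies in an
$n$-cusp, there is $s\in\cI_0$ with $\Phi(D)\subseteq\fU_{h_s}$. If one of the
other germs $h$ serves as an inner or outer bound for $\Phi(D)$, then so does
$h_s<h$. So again \eqref{sandwich} says that $\Phi(D)$ is a $(-1)$-domain.
\end{proof}

\section{Derivatives are steady}
\label{steady_section}

Fix $n\in\NN$. Limits in a cusp are taken as $x\to+\infty$, uniformly in $y$,
and we use the same letter for a germ and its continuation. Finitely many basic
$n$-cusps always contain a common one, so we may shrink a basic $n$-cusp
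finitely often without mention. In particular,
\begin{equation}
\label{thin}
\text{if } b\in\cB_n,\text{ then } y\,b(x)\to0\text{ on some basic $n$-cusp;}
\end{equation}
take $C_{p^2}(a)$, where $p\in\cI_n$ and $|b|\le p$.

\begin{df}
A nonzero $g\in\cH$ is \textbf{$n$-steady} if it has a holomorphic continuation
to a basic $n$-cusp on which $g(z)/g(x)\to1$.
\end{df}

The $n$-steady germs form a multiplicative group containing the identity germ.
If $g\in\cI$ is $n$-steady, then $\log g(z)=\log g(x)+o(1)$, so $\log\circ g$ is
$n$-steady. Hence $\log_k$ and its derivative $1/(\log_0\cdots\log_{k-1})$ are
$n$-steady, for every $k$.

If $G\in\cH$ has $n$-steady derivative, then $G$ continues to the same cusp, as
a primitive of $G'$. Integrating from $x$ to $x+iy$, we get
\begin{equation}
\label{integrate}
G(z)=G(x)+iy\,G'(x)\,(1+o(1)).
\end{equation}

\begin{prop}
\label{steady_prop}
Let $G\in\cI$ satisfy $\eh(G)\le n+2$ and $\level(G)\le n+1$. Then $G'$ is
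$n$-steady.
\end{prop}

\begin{proof}
Fix $k$ such that $G\in\cE_{n+2+k}\circ\ell$, where $\ell:=\log_k$. By Lemma
\ref{E_lemma}(2), we have $G'\in\ell'\cdot(\cE_{n+2+k}\circ\ell)$. So it is
enough to prove the following, by induction on $j=0,\dots,n+2+k$:
\begin{itemize}
\item[$(\ast)_j$] if $g\in\cI\cap\cB_{n+1}$ and
$g'\in\ell'\cdot(\cE_j\circ\ell)$, then $g'$ is $n$-steady.
\end{itemize}
Fix $j$, and assume $(\ast)_{j-1}$ if $j>0$.

\medskip\noindent\textbf{Claim.} \textit{Every large $m\in\cM_j\circ\ell$
continues holomorphically to a basic $n$-cusp on which $|m(z)|\to\infty$. If
$m\in\cB_{n+1}$, then $m$ is $n$-steady.}
\medskip

If $j=0$, then $m$ is a power of $\ell$, hence $n$-steady, and both assertions
hold. Let $j>0$ and $L:=\log\circ m$. By Lemma \ref{E_lemma}(1), we have
$m\in\cB_{j-k}\subseteq\cB_{n+2}$, so $L\in\cI\cap\cB_{n+1}$. By Lemma
\ref{E_lemma}(2), we have $L'=m'/m\in\ell'\cdot(\cE_{j-1}\circ\ell)$. Thus $L'$
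is $n$-steady by $(\ast)_{j-1}$, and \eqref{integrate} gives
\[
L(z)-L(x)=O\bigl(y\,L'(x)\bigr).
\]
Lemma \ref{derivative_lemma}, applied to $\log\circ L$, shows that
$L'/L\in\cB_n$. By \eqref{thin}, we may therefore assume that $L(z)/L(x)\to1$,
and then $|m(z)|=e^{\re L(z)}\to\infty$. If $m\in\cB_{n+1}$, then $L\in\cB_n$,
so $L'\in\cB_n$ by Lemma \ref{derivative_lemma}. By \eqref{thin}, we may then
assume that $L(z)-L(x)\to0$, so that $m(z)/m(x)\to1$. The claim is proved.

Now let $g$ be as in $(\ast)_j$. By Lemma \ref{normal_form},
\[
g'=\ell'\cdot m_0\cdot P(m_1,\dots,m_r),
\]
where $m_0,\dots,m_r\in\cM_j\circ\ell$, the germs $m_1,\dots,m_r$ are small and
$P(0)\ne0$. We check that the three factors are $n$-steady; we already know this
for $\ell'$. By the claim for $1/m_1,\dots,1/m_r$, the last factor continues to
a basic $n$-cusp on which it tends to $P(0)$, so it is $n$-steady. By Lemma
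\ref{derivative_lemma}, the ring $\cB_{n+1}$ contains $g'$, $\ell'$ and their
reciprocals, hence also $m_0$ and $1/m_0$. Unless $m_0=1$, one of these two is
large, and the claim shows that $m_0$ is $n$-steady.
\end{proof}

\section{Germs with steady derivative map cusps to cusps}
\label{conformal_section}

\begin{prop}
\label{conformal_prop}
Let $n\in\NN$, let $F\in\cI$ have level $\lambda\le n$, and assume that $F'$ is
$n$-steady. Then $F$ continues to an injective holomorphic map $F:U\into T$ on a
basic $n$-cusp $U$ such that:
\begin{enumerate}
\item if $z\in U$ and $F(z)=u+iv$, then $\sgn v=\sgn y$ and $|u-F(x)|\le1$;
\item for $j\ge n$, a domain $D\subseteq U$ is a $j$-cusp if and only if $F(D)$
is a $(j-\lambda)$-cusp.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{derivative_lemma}, both $F'$ and $1/F'$ lie in $\cB_n$. So we can
choose $p\in\cI_n$ and $U=C_p(a)$ such that $F$ is holomorphic near the closure
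$\overline U$ and, for $z\in\overline U$,
\[
\Bigl|\frac{F'(z)}{F'(x)}-1\Bigr|\le\frac12,\qquad
\frac2{p(x)}\le F'(x)\le\frac{\sqrt{p(x)}}2 .
\]
Integrating vertically gives $u+iv=F(x)+iyF'(x)(1+\epsilon)$ with
$|\epsilon|\le\frac12$. Since $|y|\le1/p(x)\le1$, it follows for
$z\in\overline U$ that
\begin{equation}
\label{estimates}
\sgn v=\sgn y,\qquad y^2\le|v|\le|y|^{1/2},\qquad |u-F(x)|\le1.
\end{equation}
This proves (1) and $F(U)\subseteq T$. It also shows that $u\to\infty$ if and
only if $x\to\infty$.

\medskip\noindent\textbf{Injectivity.} On $U$, the values of $F'$ lie in the
convex sector $\Sigma:=\{w\ne0:\ |\arg w|\le\pi/6\}$. Let $z_1\ne z_2$ be points
of $U$ with $x_1\le x_2$. As $p$ is increasing, the two segments from $z_1$ to
$x_1+iy_2$ and from there to $z_2$ lie in $U$. Integrating along them, we get
\[
F(z_2)-F(z_1)=(y_2-y_1)\,iA+(x_2-x_1)\,B,
\]
where $A,B\in\Sigma$ are averages of $F'$. Since $iA$ and $B$ are linearly
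independent over $\RR$, we have $F(z_1)\ne F(z_2)$.

\medskip\noindent\textbf{Images.} For $q\in\cI$, define $q_-,q_+\in\cI$ by
\[
q_-\circ(F+1)=\sqrt q\qquad\text{and}\qquad q_+\circ(F-1)=q^2.
\]
By Facts \ref{level_facts}, both $q\mapsto q_-$ and $q\mapsto q_+$ are
increasing, and they map each $\cI_j$ bijectively onto $\cI_{j-\lambda}$. Let
$z\in\overline U$ with $x$ sufficiently large. By \eqref{estimates}, if
$|y|<1/q(x)$, then $|v|<1/q_-(F(x)+1)\le1/q_-(u)$; while if $|y|\ge1/q(x)$, then
$|v|\ge1/q_+(F(x)-1)\ge1/q_+(u)$. In other words,
\begin{equation}
\label{implications}
F(z)\in C_{q_+}\ \Longrightarrow\ z\in C_q\ \Longrightarrow\ F(z)\in C_{q_-}.
\end{equation}

Take $q=p$, and let $W:=C_{p_+}(b)$ with $b$ large. The first implication gives
$W\cap F(\overline U)=W\cap F(U)$. Here $F(U)$ is open, and $F(\overline U)$ is
closed because $F$ is proper on $\overline U$. As $W$ is connected and meets
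$F(U)$ on the real axis, we conclude that $W\subseteq F(U)$.

We can now prove (2). Suppose that $C_q\subseteq D\subseteq C_r$ with
$q,r\in\cI_j$. Then $q\ge p$, so $C_{q_+}\subseteq C_{p_+}\subseteq F(U)$, and
\eqref{implications} gives $C_{q_+}\subseteq F(D)\subseteq C_{r_-}$. Conversely,
if $F(D)$ is a $(j-\lambda)$-cusp, then
$C_{q_-}\subseteq F(D)\subseteq C_{r_+}$ for some $q,r\in\cI_j$. As $j\ge n$, we
may replace $q$ by $\max\{p,q\}$, so that $C_q\subseteq U$. Then
\eqref{implications} and injectivity give $C_q\subseteq D\subseteq C_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f=g\circ\log_k$ with $g\in\cE_{\eta+k}$. By Lemma \ref{E_lemma}(1), we
have $\lambda=\level(g)-k\le\eta$. Applying Lemma \ref{E_lemma}(4) twice, we get
$\log_2\circ g\in\cE_{\eta+k+2}\circ\log_2$. Hence the germ
\[
F:=\log_2\circ f\circ\exp_2\in\cE_{\eta+k+2}\circ\log_k
\]
has exponential height at most $\eta+2$, and its level is $\lambda$. By
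Proposition \ref{steady_prop}, its derivative is $\eta$-steady. Let $U$ be given
by Proposition \ref{conformal_prop} with $n=\eta$, so that $V:=F(U)$ is an
$(\eta-\lambda)$-cusp. Put $\fU:=\Phi(U)$, $\fV:=\Phi(V)$ and
\[
\ff:=\Phi\circ F\circ\Phi^{-1}:\fU\into\fV.
\]
This is a biholomorphic continuation of $f$. By Lemma \ref{chart_lemma}, $\fU$
is an $(\eta-1)$-domain and $\fV$ is an $(\eta-\lambda-1)$-domain.

Part (1) follows from \eqref{chart} and Proposition \ref{conformal_prop}(1).
Part (2) follows from Proposition \ref{conformal_prop}(2) and the fact that $U$
contains no $j$-cusp with $j<\eta$, by applying Lemma \ref{chart_lemma} to the
subdomains of $U$ and of $V$.

For part (3), let $\zeta=\Phi(z)\in\fU$ have large modulus, and write
$F(z)=u+iv$ and $t:=\log_2|\zeta|$. By \eqref{chart}, we have $t\le x\le t+1$
and $u-1\le\log_2|\ff(\zeta)|\le u$. Since $|u-F(x)|\le1$, we obtain
\[
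F(t)-2\le\log_2|\ff(\zeta)|\le F(t+1)+1.
\]
So we can take $h_1:=\exp_2\circ(F-2)\circ\log_2$ and
$h_2:=\exp_2\circ(F+1)\circ(\log_2+1)$, both of which have level $\lambda$.
\end{proof}

\end{document}
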